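\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\kkk}{\mathfrak{k}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\cond}{\mathfrak{n}}
\newcommand{\fund}{\mathfrak{X}}
\newcommand{\crit}{\mathcal{F}}
\newcommand{\bs}{\backslash}
\newcommand{\one}{\mathbf{1}}
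\newcommand{\fin}{\mathrm{fin}}
\newcommand{\niso}{\mathrm{niso}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Kil}{Kil}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The domain of convergence of zeta functions of PVSs]
{On the domain of convergence of zeta functions of arbitrary prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finis and Lapid proved that the zeta function of a regular reductive prehomogeneous vector space converges on the open cone spanned by the fundamental characters, and they expected regularity to be unnecessary. We confirm this, show that the cone is the exact domain of absolute convergence, and determine the order of growth at its vertex. If there are no isotropic elements, we obtain meromorphic continuation to the whole space. For non-reductive groups we prove convergence on a translate of the cone, and on the cone itself if the generic stabilizer has nilpotent component group. Removing the translation in general would settle an open problem on class groups.
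\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Zeta functions of prehomogeneous vector spaces (PVSs) go back to M.~Sato and Shintani \cite{SS}. They are integrals of theta series over non-compact quotients, and their convergence has been a difficulty from the start. The general results on it concern spaces whose singular set is a hypersurface, which for a reductive group means that the PVS is regular. Many natural PVSs, for instance many of those that come from graded Lie algebras, are not of this kind. In this paper we treat all PVSs.

Let $G$ be a connected linear algebraic group over a number field $F$, and let $\rho$ be a representation of $G$ on $V$ with an open orbit $X$. Let $H$ be the generic stabilizer and $\chi_1,\dots,\chi_r$ the fundamental characters. If $H$ has no $F$-rational character of infinite order, the zeta function of a rapidly decreasing function $\phi$ on $V(\A)$ is
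\[
Z(\phi,(s_1,\dots,s_r))=\int_{G(F)\bs G(\A)}\ \sum_{v\in X(F)^{\niso}}\phi(\rho(g)^{-1}v)\,
|\det\rho(g)|^{-1}\prod_{i=1}^r|\chi_i(g)|^{-s_i}\,dg,
\]
where $dg$ is a right Haar measure. The sum omits the isotropic elements, whose orbits diverge individually. The definition for general $H$, due to Finis and Lapid \cite{FL}, is recalled in \S\ref{sec: statement}. The simplest form of our main result reads as follows.

\begin{theorem}\label{thm: intro}
Let $V$ be any PVS of a reductive group. Then $Z(\phi,(s_1,\dots,s_r))$ converges absolutely for all $\phi$ if and only if $\Re s_i>0$ for $i=1,\dots,r$.
\end{theorem}

For regular $V$, the ``if'' part is the main theorem of \cite{FL}, which extended work of F.~Sat\=o \cite{Sato2}, Yukie \cite{Yukie} and H.~Saito \cite{Saito}. Finis and Lapid state at the end of \cite[\S4]{FL} that they expect it without regularity. The case without relative invariants is covered by mean value theorems \cite{Ono, MW}.

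We also find the exact order of growth of $Z$ at the origin (Theorem \ref{thm: main}). If there are no isotropic elements, we continue $Z$ meromorphically to $\C^r$ (Theorem \ref{thm: mero}). For regular spaces with $X^*(H)$ finite, this continuation is due to F.~Sat\=o \cite{Sato1}, who obtained it together with a functional equation. Our proof does not involve a functional equation.

One may ask whether reductivity can be dropped as well. Saito \cite{Saito} allows any connected $G$, provided that $V\setminus X$ is a hypersurface and $X^*(H)$ is finite. He proves convergence for $\Re s_i\gg0$, and for $\Re s_i>0$ if $H^\circ$ is semisimple and $H/H^\circ$ is abelian. We show that the zeta function of \emph{every} PVS converges for $\Re s_i>\kappa$, where $\kappa<\infty$ depends only on the $F$-group $H/H^\circ$ and vanishes if this group is nilpotent (Theorem \ref{thm: general}). A conjecture of Malle type predicts that $\kappa$ always vanishes. We do not prove convergence for $\Re s_i>0$ for all non-reductive groups. In fact, for a certain family of PVSs this assertion is equivalent to the conjecture that the $n$-torsion in the class group of a quadratic field $K$ is $O(|d_K|^\epsilon)$ on average (Theorem \ref{thm: class}).

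For reductive groups we start from the lattice point estimates of \cite{Yukie, FL}. The directions in a Siegel set along which the integrand may fail to decay give rise to the special subspaces $U$ of \cite{FL}, which are PVSs for parabolic subgroups. Regularity is used in \cite{FL} to conclude that a vector lies in $X$ when no relative invariant vanishes on it. We avoid this step by determining all relative invariants of $U$. They come from those of $V$ and from a single Jacobian determinant (Proposition \ref{prop: key}). For the converse we construct directions without decay by minimizing a norm, in the manner of Kempf \cite{Kempf}. For non-reductive groups we follow the method of Sat\=o and Saito, which is based on Tamagawa numbers.

After some preliminaries in \S\ref{sec: PVS}, we formulate the results in \S\ref{sec: statement}. Upper and lower bounds for the theta function are given in \S\ref{sec: theta}. The geometric core of the paper is \S\ref{sec: critical}, and the main theorem follows in \S\ref{sec: proof}. Meromorphic continuation is the subject of \S\ref{sec: mero}. The last two sections deal with non-reductive groups.

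\section{Prehomogeneous vector spaces}\label{sec: PVS}

\subsection{General notation}
Let $F$ be a number field of degree $n_F$, with adele ring $\A=F_\infty\times\A_{\fin}$. For a linear algebraic $F$-group $R$, let $R^\circ$ be its identity component, and let $X^*(R)$ and $\bar X^*(R)$ be its groups of characters over $F$ and $\bar F$. For connected $R$ we put $\aaa_R=\Hom(X^*(R),\R)$ and view characters as linear forms on $\aaa_R$. The surjective homomorphism $\Log:R(\A)\to\aaa_R$ is defined by $\chi(\Log g)=\log|\chi(g)|$. Its kernel $R(\A)^1$ is unimodular, and $R(F)\bs R(\A)^1$ has finite volume.

As in \cite[\S4]{FL}, $C_{\rd}(V(\A))$ is the LF-space of continuous functions that are supported in $V(F_\infty)\times K$ for some compact $K$ and are $O((1+\|v_\infty\|)^{-N})$ for every $N$. For $t\in\R$ we put $t_\pm=\max(0,\pm t)$.

\subsection{}
Let $(G,V,\rho)$ be a PVS over $F$, with $G$ connected and with open orbit $X$. We write $gv$ for $\rho(g)v$. For $v\in X$ the map
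\[
D_v:\Lg\to V,\qquad A\mapsto d\rho(A)v
\]
is onto, and its kernel is the Lie algebra of the stabilizer $G_v$.

The \emph{fundamental invariants} $f_1,\dots,f_r$ are the $F$-irreducible polynomials without zeros on $X$, taken up to scalars. The zero set of $f=f_1\cdots f_r$ is thus the union of the components of codimension one of $V\setminus X$. The $f_i$ are relative invariants, and every polynomial relative invariant over $F$ is a scalar times a monomial in them. The set $\fund=\{\chi_1,\dots,\chi_r\}$ of their characters is a basis of the kernel of $X^*(G)\to X^*(G_v)$ for every $v\in X(F)$; see \cite[\S2.2]{FL}. Hence the sequence
\begin{equation}\label{eq: exact}
\aaa_{G_v^\circ}\longrightarrow\aaa_G\xrightarrow{(\chi_1,\dots,\chi_r)}\R^r\longrightarrow0
\end{equation}
is exact. Let $\kkk\subset\aaa_G$ be the common kernel of the $\chi_i$, and fix a rational complement $\bbb$ of $\kkk$.

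An element $v\in X(F)$ is \emph{non-isotropic} if the first map in \eqref{eq: exact} is injective, that is, if it identifies $\aaa_{G_v^\circ}$ with $\kkk$ \cite[Definition 2.7]{FL}. These elements form a $G(F)$-stable set $X(F)^{\niso}$.

\subsection{}\label{sec: cover}
Fix $v_*\in X(F)$ and put $H=G_{v_*}$ and $\Gamma=H/H^\circ$. Then $\tilde X=G/H^\circ\to X$ is a $\Gamma$-torsor. Let $L=\bar X^*(H^\circ)\otimes\Q$, and let $E/F$ be a finite Galois extension such that $\Gal(\bar F/E)$ acts trivially on $L$ and $\Gamma(\bar F)$. The group $\Pi=\Gamma(\bar F)\rtimes\Gal(E/F)$ acts on $L$, and it is the group of the connected Galois covering $\tilde X_E\to X$.

Let $v=gv_*\in X(F)$ with $g\in G(\bar F)$. The cocycle $\gamma\mapsto g^{-1}\gamma(g)H^\circ$ represents the class $\xi(v)\in H^1(F,\Gamma)$ of the fibre of $\tilde X$ at $v$. It defines a homomorphism $\Gal(\bar F/F)\to\Pi$, whose image $\Pi_v$ is a decomposition group at $v$. Conjugation by $g$ identifies the Galois module $\bar X^*(G_v^\circ)\otimes\Q$ with the pullback of $L$ under this homomorphism. Thus $\dim\aaa_{G_v^\circ}=\dim L^{\Pi_v}$. On the other hand $\dim\kkk=\rk X^*(H)=\dim L^\Pi$ by \cite[Lemmas 2.2 and 2.4]{FL}. Therefore
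\begin{equation}\label{eq: niso}
v\in X(F)^{\niso}\iff L^{\Pi_v}=L^\Pi.
\end{equation}

\begin{lemma}\label{lem: hilbert}
Let $A\subset V$ be an affine $F$-subspace. Suppose that $A=V$ or that $A$ contains a non-isotropic element. Then there is a non-empty open set $\mathcal U\subset A(\A_{\fin})$ with $A(F)\cap\mathcal U\subset X(F)^{\niso}$. In particular, $X(F)^{\niso}\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\Pi_A\subset\Pi$ be the stabilizer of a connected component of the preimage of $A\cap X$ in $\tilde X_E$. For $v\in A(F)\cap X$, the group $\Pi_v$ is conjugate to a subgroup of $\Pi_A$. Hence either hypothesis gives $L^{\Pi_A}=L^\Pi$. Outside a thin subset of $A(F)$, the group $\Pi_v$ is conjugate to $\Pi_A$ itself, and a thin set is not dense in $A(\A_{\fin})$ \cite[Proposition 3.3.1 and Theorem 3.5.3]{Serre}. Now use \eqref{eq: niso} and, for the last assertion, the density of $A(F)$ in $A(\A_{\fin})$.
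\end{proof}

The last assertion confirms an expectation expressed after \cite[Definition 2.7]{FL}.

\section{Statement of main results}\label{sec: statement}

\subsection{}
For $\phi\in C_{\rd}(V(\A))$ and $a\in\aaa_G$ put
\[
\theta_\phi(g)=\sum_{v\in X(F)^{\niso}}\phi(g^{-1}v),\qquad
I_\phi(a)=|\det\rho(g_a)|^{-1}\int_{G(F)\bs G(\A)^1}\theta_\phi(gg_a)\,dg,
\]
where $g_a\in G(\A)$ is any element with $\Log g_a=a$.

For $\phi\ge0$ the function $I_\phi$, with values in $[0,\infty]$, is invariant under $\kkk$. Indeed, the contribution of the orbit of $v$ unfolds to an integral over $R(\A)^1\bs G(\A)^1$, where $R=G_v^\circ$. Conjugation by $h\in R(\A)$ multiplies the measure on this quotient by $|\det\Ad_G(h)/\det\Ad_R(h)|=|\det\rho(h)|$. So the contribution is unchanged when $g_a$ is replaced by $hg_a$.

For $\lambda=\sum s_i\chi_i$ with $s_i\in\C$, the zeta function is
\[
Z(\phi,\lambda)=\int_{\aaa_G/\kkk}I_\phi(a)e^{-\lambda(a)}\,da=\int_{\bbb}I_\phi(a)e^{-\lambda(a)}\,da.
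\]
For reductive $G$ this is the double integral of \cite[Theorem 4.3]{FL}. It \emph{converges absolutely} if $Z(|\phi|,\Re\lambda)<\infty$. We write $\R_{>0}\fund$ for the set of $\lambda$ with all $s_i>0$; it is $\{0\}$ if $r=0$.

\subsection{}\label{sec: notation}
Suppose that $G$ is reductive. Let $T_0$ be a maximal $F$-split torus and put
\[
\aaa_0=X_*(T_0)\otimes\R=\aaa_0^G\oplus\aaa_G,\qquad W=\aaa_0^G\oplus\bbb.
\]
For a Levi subgroup $M\supset T_0$ we regard $\aaa_M$ as a subspace of $\aaa_0$ as usual, with projection $x\mapsto x_M$. For $x\in\aaa_0$, let $V_k(x)$ be the sum of the weight spaces $V_\beta$ of $T_0$ with $\beta(x)=k$. The symbols $V_{\ge k}(x)$, $\Lg_{<k}(x)$ and so on have the analogous meaning. Define
\[
\Lambda(x)=\sum_{k<0}|k|\,\bigl(\dim\Lg_k(x)-\dim V_k(x)\bigr).
\]
This function is continuous, piecewise linear and invariant under the Weyl group.

\begin{definition}
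A vector $x\in\aaa_0$ is \emph{admissible} for $v\in X(F)$ if $v\in V_{\ge0}(x)$. It is \emph{critical} for $v$ if in addition $\Lambda(x)=0$. We denote by $\crit$ the set of $x\in W$ that are critical for some non-isotropic element.
\end{definition}

The set $\crit$ is a finite union of rational polyhedral cones, and it is stable under the Weyl group. Let $x$ be critical for some element, and put $U=V_{\ge0}(x)$ and $\Lp=\Lg_{\ge0}(x)$. By Lemma \ref{lem: nonneg} below $\dim\Lg/\Lp=\dim V/U$, so that
\begin{equation}\label{eq: J}
J(u)=\det(D_u:\Lg/\Lp\to V/U),\qquad u\in U,
\end{equation}
is a polynomial, well defined up to a scalar. Let $b(x)$ be the number of distinct $F$-irreducible factors of $f|_U$ that do not divide $J$, and let
\[
b=\max_{x\in\crit}b(x).
\]
We will see that $b=\dim\crit$. As $b(0)=r$, this gives $r\le b\le r+\rk_FG^{\der}$.

\begin{theorem}\label{thm: main}
Let $(G,V,\rho)$ be a PVS with $G$ reductive. There is a compact set $B\subset V(\A)$ such that the following holds for all $\phi\in C_{\rd}(V(\A))$.
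\begin{enumerate}
\item For $\Re\lambda\in\R_{>0}\fund$, the integral $Z(\phi,\lambda)$ converges absolutely. It is holomorphic in $\lambda$ and continuous in $\phi$.
\item If $\phi\ge\one_B$, then $Z(\phi,\lambda)=\infty$ for every real $\lambda\notin\R_{>0}\fund$.
\item Fix $\lambda\in\R_{>0}\fund$. For $0<s\le1$ we have $Z(\phi,s\lambda)\ll s^{-b}$, and $Z(\phi,s\lambda)\asymp s^{-b}$ if $\phi\ge\one_B$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm: mero}
Suppose that $G$ is reductive and that $X(F)^{\niso}=X(F)$. For every Schwartz--Bruhat function $\phi$, the function $Z(\phi,\lambda)$ extends meromorphically to $\C^r$. For $\lambda\in\R_{>0}\fund$, the pole of $s\mapsto Z(\phi,s\lambda)$ at $s=0$ has order at most $b$, and exactly $b$ if $\phi\ge\one_B$.
\end{theorem}

By \eqref{eq: niso}, the hypothesis on $X(F)$ holds for example if $H$ is connected or if $\bar X^*(H^\circ)=0$.

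\subsection{}
Now let $G$ be arbitrary. For $\xi\in H^1(F,\Gamma)$, let $\cond(\xi)$ be the product of the norms of the primes of $F$ at which the corresponding torsor, a finite \'etale $F$-scheme, is ramified. Put
\[
\kappa(\Gamma)=\inf\Bigl\{\sigma>0\Bigm|\sum_{\xi\in H^1(F,\Gamma)}\cond(\xi)^{-1-\sigma}<\infty\Bigr\}.
\]
The weak form of Malle's conjecture, with fields ordered by the product of the ramified primes, predicts that $\kappa(\Gamma)=0$.

\begin{theorem}\label{thm: general}
Let $(G,V,\rho)$ be a PVS of any connected linear algebraic group, and let $\phi\in C_{\rd}(V(\A))$. Then $Z(\phi,\lambda)$ converges absolutely if $\Re s_i>\kappa(\Gamma)$ for all $i$. The number $\kappa(\Gamma)$ is finite, and it is zero if $\Gamma(\bar F)$ is nilpotent.
\end{theorem}

For a quadratic field $K$ of discriminant $d_K$, let $h_n(K)$ be the order of the $n$-torsion subgroup of its class group. Let $\gamma_n\ge0$ be the infimum of the $\sigma$ with $\sum_Kh_n(K)|d_K|^{-1-\sigma}<\infty$.

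\begin{theorem}\label{thm: class}
For every $n\ge3$ there is a PVS over $\Q$ with $r=2$ and finite generic stabilizer that has the following property. If $\sigma_0$ is the infimum of the $\sigma$ such that $Z(\phi,\lambda)$ converges absolutely for all $\phi$ and all $s_1,s_2>\sigma$, then
\[
\sigma_0=\kappa(\Gamma)=\gamma_n.
\]
In particular, its zeta function converges on $\R_{>0}\fund$ for all $\phi$ if and only if $\sum_{|d_K|\le Y}h_n(K)\ll_\epsilon Y^{1+\epsilon}$ for every $\epsilon>0$.
\end{theorem}

We have $\gamma_3=0$ by \cite{DH}. To our knowledge, $\gamma_n=0$ is not known for any prime $n\ge5$. See \cite{FSW} for recent bounds on $h_n(K)$.

\section{Bounding the theta function}\label{sec: theta}

In \S\S\ref{sec: theta}--\ref{sec: mero} the group $G$ is reductive.

\subsection{}
We begin with a version of \cite[Corollaries 5.3(1) and 5.7]{FL}.

\begin{lemma}\label{lem: nonneg}
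If $x$ is admissible for $v\in X(F)$, then $\Lambda(x)\ge0$ and $\chi_i(x)\ge0$ for all $i$. If $x$ is critical, then $\dim\Lg_{<0}(x)=\dim V_{<0}(x)$.
\end{lemma}

\begin{proof}
The surjection $D_v$ maps $\Lg_{\ge k}(x)$ into $V_{\ge k}(x)$. Hence $c(k)=\dim\Lg_{<k}(x)-\dim V_{<k}(x)$ is non-negative for all real $k$. We have $\Lambda(x)=\int_{-\infty}^0c(k)\,dk$, and $c$ is constant on some interval $(-\epsilon,0]$. This proves the assertions involving $\Lambda$. The restriction of $f_i$ to $V_{\ge0}(x)$ is non-zero, and any of its monomials expresses $\chi_i$ as a sum of weights of $V_{\ge0}(x)$.
\end{proof}

Fix a minimal parabolic $F$-subgroup $P_0\supset T_0$, and let $W^+\subset W$ be the closed dominant cone. Choose a subdivision $\Sigma$ of $W^+$ into rational simplicial cones on which no weight of $V$ changes sign. On each ray of $\Sigma$ choose a generator $\varpi$ at which all roots and weights take values in $n_F\Z$. Let $\tau(1)$ be the set of generators of a cone $\tau\in\Sigma$.

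The function $\Lambda$ is linear on each $\tau$. If a point in the relative interior of $\tau$ is critical for $v$, then all points of $\tau$ are admissible for $v$, and hence critical by Lemma \ref{lem: nonneg}. Thus $\crit\cap W^+$ is a union of cones of $\Sigma$.

\subsection{}
We embed $\aaa_0$ in $T_0(F_\infty)$ by $x\mapsto e^x$, in such a way that $e^x$ acts on the archimedean component of a vector of weight $\beta$ by the real scalar $e^{\beta(x)/n_F}$. With $n_\beta=\dim V_\beta$, put
\[
\Theta_\phi(x,y)=e^{-\sum_\beta n_\beta\beta(x)_+}\,\theta_\phi(e^xy),\qquad x\in\aaa_0,\ y\in G(\A).
\]
Let $\delta_0$ be the sum of the positive roots with multiplicities, and let $\delta_V=\sum n_\beta\beta$. Then
\begin{equation}\label{eq: Lambda}
\delta_0(x)+\delta_V(x)-\sum_\beta n_\beta\beta(x)_+=\Lambda(x),\qquad x\in W^+.
\end{equation}

By reduction theory \cite{Borel}, a suitable Siegel set maps onto $G(F)\bs G(\A)^1$ with fibres of bounded cardinality. Its elements are $pe^{T+x}k$, where $p$ lies in a compact subset of $P_0(\A)^1$, $T$ is fixed, $x\in\aaa_0^G$ is dominant, and $k$ lies in a maximal compact subgroup. The Haar measure is a multiple of $e^{-\delta_0(x)}\,dp\,dx\,dk$, and $e^{-x}pe^{T+x}k$ stays in a compact set $\Omega$. Hence, for $\phi\ge0$ and real $\lambda$,
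\begin{equation}\label{eq: siegel}
\int_{W^+}\inf_{y\in\Omega}\Theta_\phi(x,y)\,e^{-\Lambda(x)-\lambda(x)}dx
\ll Z(\phi,\lambda)\ll
\int_{W^+}\sup_{y\in\Omega}\Theta_\phi(x,y)\,e^{-\Lambda(x)-\lambda(x)}dx,
\end{equation}
with constants independent of $\phi$ and $\lambda$.

The \emph{support} of $v\in V$ is the set of weights $\beta$ with $v_\beta\ne0$. Let $\mathcal S$ be the finite set of supports of non-isotropic elements.

\begin{lemma}\label{lem: theta}
Let $\Omega'\subset G(\A)$ be compact.
\begin{enumerate}
\item For every $N\ge0$ there is a continuous seminorm $\nu_N$ on $C_{\rd}(V(\A))$ such that
\[
\Theta_{|\phi|}(x,y)\le\nu_N(\phi)\sum_{S\in\mathcal S}e^{-N\sum_{\beta\in S}\beta(x)_-},\qquad x\in\aaa_0,\ y\in\Omega'.
\]
\item There is a compact set $B\subset V(\A)$ such that $\Theta_\phi(x,y)\gg1$ for $\phi\ge\one_B$, $x\in\crit\cap W^+$ and $y\in\Omega'$.
\end{enumerate}
\end{lemma}

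\begin{proof}
By the elementary estimate \cite[Lemma 5.8]{FL}, which does not assume regularity, the sum of $|\phi(y^{-1}e^{-x}v)|$ over all $v\in V(F)$ with support $S$ is at most
\[
\nu_N(\phi)\prod_{\beta\in S}e^{n_\beta\beta(x)_+-N\beta(x)_-}.
\]
This gives the first part.

For the second part it suffices to treat one cone $\tau\subset\crit$ of $\Sigma$. Let $x_0$ be a point of its relative interior, critical for $v\in X(F)^{\niso}$. Apply Lemma \ref{lem: hilbert} to $A=v+V_{>0}(x_0)$. We get $v'\in A(F)$ and lattices $\mathcal L_\beta\subset V_\beta(F)$ of rank $n_Fn_\beta$, for $\beta(x_0)>0$, such that $v'+\bigoplus\mathcal L_\beta\subset X(F)^{\niso}$.

Let $x\in\tau$. The weights of $V_{\ge0}(x_0)$ are non-negative at $x$, and those of $V_{\le0}(x_0)$ are non-positive. In particular $e^{-x}v'$ remains bounded. The lattice $\mathcal L_\beta$ has $\gg e^{n_\beta\beta(x)}$ elements of norm at most $e^{\beta(x)/n_F}$. So there are $\gg e^{\sum n_\beta\beta(x)_+}$ non-isotropic $u$ for which $e^{-x}u$ lies in a compact set $B_0$ independent of $x$. Take $B=\Omega'^{-1}B_0$.
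\end{proof}

\section{Critical vectors and special subspaces}\label{sec: critical}

\subsection{}
Let $x$ be critical for $v\in X(F)$. Let $P$ be the parabolic subgroup with Lie algebra $\Lp=\Lg_{\ge0}(x)$, and let $M$ be its Levi subgroup with Lie algebra $\Lg_0(x)$. The space $U=V_{\ge0}(x)$ is stable under $P$. Since $D_{pu}=\rho(p)D_u\Ad(p)^{-1}$, the polynomial $J$ of \eqref{eq: J} is a relative invariant of $P$, with character $\chi_J=\det_{V/U}/\det_{\Lg/\Lp}$. For all sufficiently small $y\in\aaa_0$ we have
\begin{equation}\label{eq: local}
\Lambda(x+y)=\chi_J(x+y)+\Lambda^M(y),
\end{equation}
where $\Lambda^M$ is the analogue of $\Lambda$ for the representation $V_0(x)$ of $M$. In particular, $\chi_J(x)=0$.

The first part of the next proposition is contained in \cite[Proposition 6.4]{FL}; it says that $U$ is conjugate to a special subspace. The polynomial $J$ is the Jacobian of $G\times_PU\to V$. Determinants of this kind are familiar from work on the eigenvalue problem \cite{BK}.

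\begin{proposition}\label{prop: key}
With the notation above, the following holds.
\begin{enumerate}
\item $(P,U)$ is a PVS with open orbit $U\cap X$, and $G_v^\circ\subset P$.
\item The fundamental invariants of $(P,U)$ are the $F$-irreducible factors of $J\cdot f|_U$.
\item If $v$ is non-isotropic, then the fundamental characters $\psi_1,\dots,\psi_m$ of $(P,U)$ restrict to a basis of the dual space of $\aaa_M\cap W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u\in U\cap X$. The map $\Lg/\Lp\to V/U$ induced by $D_u$ is onto, hence bijective. Thus $J(u)\ne0$ and $D_u^{-1}(U)=\Lp$. It follows that $G_u^\circ\subset P$ and $D_u(\Lp)=U$. So every $P$-orbit in $U\cap X$ is open in $U$, and there is only one such orbit. This proves the first part.

Since $J\cdot f|_U$ has no zero on $U\cap X$, its irreducible factors are fundamental invariants. Suppose that some fundamental invariant $p$ of $(P,U)$ does not divide $J\cdot f|_U$. The two polynomials are then coprime over $\bar F$. Let $Y\subset U$ be a geometric component of the zero set of $p$, and choose a smooth point $u\in Y$ with $J(u)f(u)\ne0$. Consider the differential of the action map $G\times Y\to V$ at $(1,u)$. Its image contains the hyperplane $T_uY$ of $U$, and it maps onto $V/U$ because $J(u)\ne0$. Hence the closure of $GY$ is an irreducible subvariety of $V\setminus X$ of dimension at least $\dim V-1$. Therefore $f$ vanishes on it, contrary to $f(u)\neq0$.

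For the last part, note that $P_v^\circ=G_v^\circ$ and $\aaa_P=\aaa_M$. The sequence \eqref{eq: exact} for $(P,U)$ reads
\[
\aaa_{G_v^\circ}\longrightarrow\aaa_M\xrightarrow{(\psi_1,\dots,\psi_m)}\R^m\longrightarrow0.
\]
If $v$ is non-isotropic, the composition $\aaa_{G_v^\circ}\to\aaa_M\to\aaa_G/\bbb$ is bijective. So the kernel $\aaa_M\cap W$ of the second map is a complement of the image of the first.
\end{proof}

\begin{corollary}\label{cor: positive}
If $x\in\crit$ and $x\ne0$, then $\lambda(x)>0$ for all $\lambda\in\R_{>0}\fund$.
\end{corollary}

\begin{proof}
Suppose that $\lambda(x)\le0$. Then $\chi_i(x)=0$ for all $i$ by Lemma \ref{lem: nonneg}. As $\chi_J(x)=0$, the character of $J\cdot f|_U$ vanishes at $x$. By Proposition \ref{prop: key}(2), this character is a combination of all the $\psi_j$ with positive coefficients. Each $\psi_j$ is a sum of weights of $U$, so $\psi_j(x)\ge0$. Hence $\psi_j(x)=0$ for all $j$. Since $x\in\aaa_M\cap W$, Proposition \ref{prop: key}(3) gives $x=0$.
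\end{proof}

\subsection{}
The corollary is all that is needed for convergence. For the other parts of Theorem \ref{thm: main} we have to produce critical vectors. The first half of the following proof uses King's form of the Hilbert--Mumford criterion \cite{King}. The second half adapts a standard argument about optimal cocharacters \cite{Kempf, Ness}.

\begin{proposition}\label{prop: exist}
Let $v\in X(F)$, and let $a\in\aaa_G$ satisfy $\chi_i(a)\ge0$ for all $i$. Then there is $x\in\aaa_0$ with $x_G=a$ which is critical for an element of $G(F)v$.
\end{proposition}

\begin{proof}
Let $C\subset\aaa_0$ be the set of vectors that are admissible for some element of $G(F)v$, and let $C_G$ be its projection to $\aaa_G$. Both are finite unions of rational polyhedral cones. We first show that $a\in C_G$.

Let $\mu,\mu'$ be $F$-cocharacters of $G$ with $v\in V_{\ge0}(\mu)\cap V_{\ge0}(\mu')$. The associated parabolic subgroups $P(\mu)$ and $P(\mu')$ contain a common maximal split torus $T$. Conjugation by $P(\mu)(F)$ does not change $V_{\ge0}(\mu)$, and likewise for $\mu'$. So we may move both cocharacters into $T$, and then $v\in V_{\ge0}(\mu+\mu')$. Since $T$ is $G(F)$-conjugate to $T_0$, it follows that $C_G$ is convex. It is therefore enough to show that any $\chi\in X^*(G)$ which is non-negative on $C_G$ is a non-negative combination of $\fund$.

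Let $G$ act on $V\oplus F$ by $g(u,z)=(gu,\chi(g)^{-1}z)$. By the assumption on $\chi$, there is no $F$-cocharacter $\mu$ for which $\lim_{t\to0}\mu(t)(v,1)$ exists and lies in $V\oplus0$. By Kempf's theorem \cite[Corollary 4.3]{Kempf}, such a cocharacter exists whenever the orbit closure of $(v,1)$ meets $V\oplus0$. So these two closed invariant sets are disjoint. Hence there is an invariant polynomial $\sum_{l\ge1}p_l(u)z^l$ over $F$ that does not vanish at $(v,1)$. A non-zero $p_l$ is a polynomial relative invariant with character $\chi^l$. This proves that $a\in C_G$.

The set $\{x\in C\mid\Lambda(x)=0\}$ is a finite union of polyhedral cones, so its projection is closed. We may thus assume that $a$ is rational. The Killing form $\Kil$ of $\Lg$ induces a rational quadratic form on $\aaa_0$, which is positive definite on $\aaa_0^G$ and has radical $\aaa_G$. Choose $x\in C$ with $x_G=a$ and with $\Kil(x,x)$ minimal. This point is rational. After scaling $a$ and changing $v$ in its orbit, we may assume that $x$ is a cocharacter which is admissible for $v$. Let $M$ be its centralizer, and let $v_0$ be the component of $v$ in $V_0(x)$.

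Suppose that $\Lambda(x)>0$. Then $\dim\Lg_k(x)>\dim V_k(x)$ for some $k<0$, so there is a non-zero $F$-rational $e\in\Lg_k(x)$ with $d\rho(e)v_0=0$. By the graded form of the Jacobson--Morozov theorem, $e$ belongs to an $F$-rational $\mathfrak{sl}_2$-triple $(e,h,e')$ with $h\in\Lg_0(x)$. The cocharacter $\eta$ with derivative $h$ takes values in $M\cap G^{\der}$. Conjugating $v$ and the triple by $M(F)$, we may assume that $\eta\in\aaa_0^G$. Since $e$ annihilates $v_0$, we have $v_0\in V_{\ge0}(\eta)$. Thus $x+\epsilon\eta$ is admissible for $v$ for small $\epsilon>0$, and it projects to $a$. But, identifying cocharacters with their derivatives,
\[
\Kil(x,\eta)=\Kil(x,[e,e'])=k\Kil(e,e')=\tfrac k2\Kil(\eta,\eta)<0.
\]
This contradicts the minimality of $x$. Hence $\Lambda(x)=0$.
\end{proof}

\begin{corollary}\label{cor: dim}
We have $\dim\crit=b$.
\end{corollary}

\begin{proof}
Let $x\in\crit$ be critical for $v\in X(F)^{\niso}$. By Proposition \ref{prop: key}, the cone
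\[
K_x=\{a\in\aaa_M\cap W\mid\chi_J(a)=0,\ \psi_j(a)\ge0\text{ for all }j\}
\]
has dimension $b(x)$. It contains every point of $\crit$ at which all roots and weights have the same signs ($+$, $-$ or $0$) as at $x$. There are finitely many sign patterns, so $\dim\crit\le b$.

Conversely, $V_0(x)$ is a quotient of $U$ on which $P$ acts through $M$. Hence $(M,V_0(x))$ is a PVS, and the image $v_0$ of $v$ lies in its open orbit. Its fundamental invariants pull back to polynomial relative invariants of $U$, so their characters are non-negative on $K_x$. Let $Y$ be the set of $y\in\aaa_0$ with $y_M\in K_x$ that are critical, with respect to $(M,V_0(x))$, for an element of $M(F)v_0$. It is a finite union of polyhedral cones in $W$, and it projects onto $K_x$ by Proposition \ref{prop: exist}. Thus $\dim Y\ge b(x)$. If $y\in Y$ is small and is critical for $gv_0$ with $g\in M(F)$, then $x+y$ is admissible for $gv$, and $\Lambda(x+y)=0$ by \eqref{eq: local}. Hence $x+y\in\crit$, and $\dim\crit\ge b(x)$.
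\end{proof}

\begin{example}
It can happen that $b>r$. Let $\GL_2\times\GL_3$ act on pairs $(q_1,q_2)$ of quadratic forms in $z_1,z_2,z_3$. Here $r=1$ and there are no isotropic elements. Let $x$ give the weights $-1,0$ to the two members of the pair and the weights $0,0,1$ to the variables, and choose $\bbb$ so that $x\in W$. The only negative weight in $\Lg$ or $V$ is $-1$, with multiplicity three in both. The space $U$ is given by $q_1=z_3l$ with $l$ linear (it is $U_2$ in \cite[Example 6.15]{FL}), and $x\in\crit$. The Jacobian $J$ is the value of $q_2$ at the point $z_3=l=0$. The discriminants of $q_2$ on the lines $z_3=0$ and $l=0$ divide $f|_U$ but not $J$. So $b\ge2$.
\end{example}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

We compare $Z$ with the function
\[
Q(\lambda)=\sum_{\tau\in\Sigma,\ \tau\subset\crit}\ \int_\tau e^{-\lambda(x)}\,dx\in(0,\infty]
\]
of a real $\lambda$, where each $\tau$ carries the Lebesgue measure defined by its generators. By Corollary \ref{cor: positive},
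\begin{equation}\label{eq: Q}
Q(\lambda)=\sum_{\tau\subset\crit}\ \prod_{\varpi\in\tau(1)}\lambda(\varpi)^{-1}<\infty,\qquad\lambda\in\R_{>0}\fund.
\end{equation}

\subsection{}
Let $\lambda$ range over a bounded subset of $\R_{>0}\fund$. By \eqref{eq: siegel} and Lemma \ref{lem: theta}(1), $Z(|\phi|,\lambda)$ is bounded by a multiple of $\nu_N(\phi)$ times the sum, over $S\in\mathcal S$ and the maximal cones $\tau\in\Sigma$, of
\[
\prod_{\varpi\in\tau(1)}\int_0^\infty\exp\Bigl(-t\bigl(\Lambda(\varpi)+\lambda(\varpi)+N\sum_{\beta\in S}\beta(\varpi)_-\bigr)\Bigr)\,dt.
\]
Let $v$ be a non-isotropic element with support $S$. If $\varpi$ is not admissible for $v$, its factor is at most $1$ for large $N$. If $\varpi$ is admissible but not critical, its factor is at most $\Lambda(\varpi)^{-1}$ by Lemma \ref{lem: nonneg}. The remaining generators are critical for $v$. They span a face of $\tau$ which is contained in $\crit$, and each of them contributes $\lambda(\varpi)^{-1}$. Hence
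\begin{equation}\label{eq: upper}
Z(|\phi|,\lambda)\ll\nu_N(\phi)\,Q(\lambda).
\end{equation}
This proves absolute convergence and continuity in $\phi$. Holomorphy follows by dominated convergence.

\subsection{}
Let $\omega\subset W^+$ be a compact set with non-empty interior in $W$. Take $B$ as in Lemma \ref{lem: theta}(2) for $\Omega'=e^\omega\Omega$, and let $\phi\ge\one_B$. Let $\lambda$ be real and bounded, and let $\tau\subset\crit$ be a cone of $\Sigma$. For $x\in\tau$ and $z\in\omega$, the first integrand in \eqref{eq: siegel} is $\gg e^{-\lambda(x)}$ at the point $x+z$. The image of the measure $dx\,dz$ under addition has bounded density on $W^+$. Therefore
\begin{equation}\label{eq: lower}
Z(\phi,\lambda)\gg Q(\lambda).
\end{equation}

Suppose that $s_i\le0$ for some $i$. Let $a\in\bbb$ be given by $\chi_i(a)=1$ and $\chi_j(a)=0$ for $j\ne i$. By Lemma \ref{lem: hilbert} and Proposition \ref{prop: exist} there is $x\in\crit$ with $x_G=a$, and we may take $x$ dominant. Then $x$ is a non-zero point of a cone $\tau\subset\crit$, and $\lambda(x)\le0$. So $\lambda(\varpi)\le0$ for some $\varpi\in\tau(1)$, and $Q(\lambda)=\infty$. This proves the second part.

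Finally, for $\lambda\in\R_{>0}\fund$ and $0<s\le1$ we have $Q(s\lambda)\asymp s^{-b}$ by \eqref{eq: Q} and Corollary \ref{cor: dim}. The third part follows from \eqref{eq: upper} and \eqref{eq: lower}. This completes the proof of Theorem \ref{thm: main}, and hence of Theorem \ref{thm: intro}.

\section{PVSs without isotropic elements}\label{sec: mero}

We prove Theorem \ref{thm: mero}. Its last assertion follows from the first and from Theorem \ref{thm: main}(3), so only the continuation is at issue. We may assume that $\phi=\phi_\infty\otimes\phi_{\fin}$.

\subsection{}
We first separate the archimedean factor, as in \cite{SS}. The group $G(F_\infty)$ has finitely many orbits $X_1,\dots,X_l$ in $X(F_\infty)$, all of them open. Fix $\phi_{\fin}$ and let $\Re\lambda\in\R_{>0}\fund$. By absolute convergence, $\phi_\infty\mapsto Z(\phi,\lambda)$ is integration against a complex Radon measure on $X(F_\infty)$. Replacing $\phi_\infty$ by $\phi_\infty(g^{-1}\cdot)$ multiplies $Z$ by $|\det\rho(g)|e^{\lambda(\Log g)}$. On each orbit this property determines the measure up to a scalar. Hence
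\[
Z(\phi,\lambda)=\sum_{j=1}^l\zeta_j(\lambda)\int_{X_j}\phi_\infty(v)\prod_i|f_i(v)|^{s_i}\,dv
\]
with functions $\zeta_j$ independent of $\phi_\infty$.

Each $|f_i|$ is the absolute value of a real polynomial on $V(F_\infty)$. The complement of $X(F_\infty)$ in $\{|f|\ne0\}$ has codimension at least two, so up to a null set $X_j$ is a union of connected components of $\{|f|\ne0\}$. The integrals over $X_j$ therefore extend meromorphically to $\C^r$, by the theorem on complex powers of polynomials \cite{BG, Bernstein}. It remains to continue the $\zeta_j$, and for this we may take $\phi_\infty\in C_c^\infty(X_j)$. Since there are no isotropic elements, we then have
\begin{equation}\label{eq: full}
\theta_\phi(g)=\sum_{v\in V(F)}\phi(g^{-1}v).
\end{equation}

\subsection{}
We need an exact form of \eqref{eq: siegel}. By \cite[Lemma 6.4]{Arthur}, in the notation used there,
\[
\sum_{P\supset P_0}\ \sum_{\delta\in P(F)\bs G(F)}F^P(\delta g,T)\,\tau_P(H_0(\delta g)-T)=1
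\]
for sufficiently regular $T$. Here $\tau_P$ is the characteristic function of the positive chamber of $\aaa_P$, and $F^P(\cdot,T)$ has compact support on $M_P(F)\bs M_P(\A)^1$. Unfolding and the Iwasawa decomposition yield finite, compactly supported measures $\mu_P$ on $N_P(\A)\times G(\A)^1$ such that
\[
\int_{G(F)\bs G(\A)^1}\varphi(g)\,dg=\sum_{P\supset P_0}\int_{\aaa_P^G\cap W^+}e^{-\delta_0(x)}\int\varphi(ne^xy)\,d\mu_P(n,y)\,dx
\]
for integrable $\varphi$. Each face $\aaa_P\cap W^+$ of $W^+$ is a union of cones of $\Sigma$. On such a cone $\tau$, with generators $\varpi_1,\dots,\varpi_d$, write $x=-\sum_j(\log t_j)\varpi_j$. By \eqref{eq: Lambda}, $Z(\phi,\lambda)$ is a finite linear combination of integrals
\begin{equation}\label{eq: mellin}
\int_{(0,1]^d}\Xi(t)\prod_{j=1}^dt_j^{\Lambda(\varpi_j)+\lambda(\varpi_j)-1}\,dt,\qquad
\Xi(t)=\int\Theta_\phi(x,e^{-x}ne^xy)\,d\mu_P(n,y).
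\end{equation}

\begin{lemma}
The function $\Xi$ extends to a smooth function on $[0,1]^d$.
\end{lemma}

\begin{proof}
Put $\Phi_t(v)=\int\phi\bigl((e^{-x}ne^xy)^{-1}v\bigr)\,d\mu_P(n,y)$. Conjugation by $e^{-x}$ multiplies the archimedean root coordinates of $n$ by monomials in $t$ with non-negative integral exponents, and it fixes $n_{\fin}$. Hence $\Phi_t(v)$ is smooth in $(t,v_\infty)\in[0,1]^d\times V(F_\infty)$. Moreover $\Phi_t$ is supported in a fixed compact set and is invariant under a fixed open subgroup of $V(\A_{\fin})$.

Let $\hat\Phi_t$ be the partial Fourier transform along those $V_\beta$ for which $\beta\ge0$ on $\tau$, each of them being identified with its dual. By \eqref{eq: full} and Poisson summation,
\[
\Xi(t)=\sum_{w\in V(F)}\hat\Phi_t(w(t),w_{\fin}),\qquad
w(t)=\sum_\beta\Bigl(\prod_jt_j^{-|\beta(\varpi_j)|/n_F}\Bigr)w_{\beta,\infty}.
\]
Only the $w$ in a fixed lattice contribute. Take a norm on $V(F_\infty)$ for which the weight spaces are orthogonal. Then $\|w(t)\|\ge\|w_\infty\|$. If $w(t)$ depends on $t_j$, then $t_j^{-1}\ll\|w(t)\|$, because the non-zero components $w_{\beta,\infty}$ are bounded away from zero. So every derivative of $w(t)$ is bounded by a polynomial in $\|w(t)\|$, uniformly in $w$ and $t$. The function $\hat\Phi_t$ and all its derivatives decrease rapidly, uniformly in $t$. It follows that every $t$-derivative of the summand is $O_N((1+\|w_\infty\|)^{-N})$. Thus all derivatives of $\Xi$ are bounded on $(0,1]^d$.
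\end{proof}

Suppose that $\varpi_j$ is not admissible for any element of $X(F)$. Then every $S\in\mathcal S$ contains a weight that is negative at $\varpi_j$, and hence non-positive on $\tau$. By Lemma \ref{lem: theta}(1), $\Xi(t)=O(t_j^N)$ for all $N$. By Taylor's formula we may divide $\Xi$ by arbitrarily high powers of all such $t_j$ and keep it smooth. For the other $j$ we have $\Lambda(\varpi_j)+\lambda(\varpi_j)>0$ on $\R_{>0}\fund$, by Lemma \ref{lem: nonneg} and Corollary \ref{cor: positive}.

Thus \eqref{eq: mellin} takes the form $\int\Xi'(t)\prod_jt_j^{z_j-1}dt$, where $\Xi'$ is smooth on $[0,1]^d$ and the $z_j$ are affine functions of $\lambda$ that are all positive at some point of $\R_{>0}\fund$. Integration by parts continues this integral meromorphically to all $z\in\C^d$, with poles only along $z_j\in\Z_{\le0}$. None of these hyperplanes contains the image of $\lambda\mapsto z$. This proves Theorem \ref{thm: mero}.

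\section{PVSs of non-reductive groups}\label{sec: general}

In this section we prove Theorem \ref{thm: general}. Following \cite{Saito}, we group the rational orbits according to their classes in $H^1(F,\Gamma)$ and compare each group with an Euler product. The singular set in codimension at least two is controlled by the purity of the branch locus. No implied constant depends on the class $\xi\in H^1(F,\Gamma)$.

\subsection{}
We begin with the assertions about $\kappa(\Gamma)$, which are of a standard kind (cf.~\cite{KW} for nilpotent groups). A cocycle representing $\xi$ defines a homomorphism $\Gal(\bar F/F)\to\Pi$. The fixed field $K_\xi$ of its kernel satisfies
\begin{equation}\label{eq: disc}
[K_\xi:F]\le|\Pi|,\qquad|d_{K_\xi}|\ll\cond(\xi)^{|\Pi|},
\end{equation}
and each field arises from boundedly many $\xi$. The number of fields of bounded degree grows at most polynomially with the bound on the discriminant \cite{Schmidt}. Hence $\kappa(\Gamma)<\infty$.

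Suppose that $\Gamma(\bar F)$ is nilpotent, and that $\xi$ is unramified outside a finite set $T$ of primes. Up to boundedly many choices, a cocycle is determined by its restriction to $\Gal(\bar F/E)$. This restriction is a homomorphism to the product of the Sylow subgroups of $\Gamma(\bar F)$. By class field theory and the Burnside basis theorem, the Galois group of the maximal pro-$\ell$ extension of $E$ unramified at the finite primes not above $T$ is generated by $O_\ell(1+|T|)$ elements. So there are at most $C^{1+|T|}$ such classes $\xi$, for some constant $C$. Summing over $T$ gives $\kappa(\Gamma)=0$.

\subsection{}
For a connected $F$-group $R$, let $L(s,R)=\prod_pL_p(s,R)$ be the Artin $L$-function of $\bar X^*(R)$, with $L_p=1$ at the archimedean places. Let $L^*(R)$ be its leading coefficient at $s=1$. If $\omega_R$ is a left invariant gauge form, the left Tamagawa measure is $L^*(R)^{-1}\prod_pL_p(1,R)|\omega_R|_p$, where the additive measures give $\A/F$ volume one. We normalize the measure on $\aaa_R$ by the lattice $\Hom(X^*(R),\Z)$. The Tamagawa number $\Tam(R)$ is the resulting volume of $R(\A)^1/R(F)$. By Sansuc's formula \cite[Th\'eor\`eme 10.1]{Sansuc}, completed by \cite{Kottwitz, Chernousov},
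\begin{equation}\label{eq: sansuc}
\Tam(R)\cdot|\ker^1(R)|=|\Pic R|,
\end{equation}
where $\ker^1(R)$ is the finite kernel of $H^1(F,R)\to\prod_pH^1(F_p,R)$.

The right-hand side is bounded as $R$ ranges over the $F$-forms of $H^\circ$. Indeed, $\Pic R_{\bar F}$ is a fixed finite group, the kernel of $\Pic R\to\Pic R_{\bar F}$ is $H^1(F,\bar X^*(R))$, and each group $\GL_k(\Z)$ has only finitely many conjugacy classes of finite subgroups.

\subsection{}
Let $\lambda$ be real, and choose $\sigma>\kappa(\Gamma)$ with $s_i\ge\sigma$ for all $i$. We abbreviate $|f|^\lambda=\prod_i|f_i|^{s_i}$. Passing to a majorant, we may assume that $\phi=\prod_p\phi_p\ge0$, that $\phi_p$ is the characteristic function of $V(\OO_p)$ for almost all $p$, and that each $\phi_p|f|_p^\lambda$ is integrable on $V(F_p)$.

Normalize the measure on $\kkk$ by the lattice $\kkk\cap\Hom(X^*(G),\Z)$. Let $\vartheta$ be the characteristic function of the sum of $\bbb$ and a symmetric subset of $\kkk$ of volume one. Since $I_\phi$ is $\kkk$-invariant, the substitution $g\mapsto g^{-1}$ gives, up to a constant factor,
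\begin{equation}\label{eq: unfold}
Z(\phi,\lambda)=\int_{G(\A)/G(F)}\ \sum_{v\in X(F)^{\niso}}\phi(gv)\,|f(gv)|^\lambda\,\vartheta(\Log g)\,|\det\rho(g)|\,dg,
\end{equation}
where $dg$ is the left Tamagawa measure. Here we used the product formula for $f_i(v)$. Let $Z_\xi$ be the part of \eqref{eq: unfold} that comes from the $v$ with $\xi(v)=\xi$.

Suppose that there is such a $v$. Put $R=G_v^\circ$ and $Y=G/R$, and let $\pi:Y\to X$ be the natural map, of degree $|\Gamma(\bar F)|$. The covering $Y$ is the twist of $\tilde X$ by $\xi$. So for any field $F'\supset F$, the set $\pi(Y(F'))$ consists of the points of $X(F')$ at which the fibre of $\tilde X$ has class $\xi$. The stabilizers of the points of $Y(F')$ are inner forms of $R_{F'}$, and they all have the same module of characters. We equip $Y(\A)$ with the measure
\[
\mu=\frac{L^*(R)}{L^*(G)}\prod_p\mu_p,\qquad\mu_p=\frac{L_p(1,G)}{L_p(1,R)}\,|\pi^*dv|_p.
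\]

\begin{lemma}\label{lem: orbits}
We have $Z_\xi\ll\int_{Y(\A)}(\phi\,|f|^\lambda)\circ\pi\ d\mu$.
\end{lemma}

\begin{proof}
Each $G(F)$-orbit that contributes to $Z_\xi$ contains $\pi(w)$ for some $w\in Y(F)$, and $G_w=G_{\pi(w)}^\circ$. Its contribution is at most the integral of the term $v=\pi(w)$ over $G(\A)/G_w(F)$. Since $G_w$ is connected, $G(\A)/G_w(\A)$ is the open subset $G(\A)w$ of $Y(\A)$.

Along the orbit map $G\to Y$, the form $\det\rho\cdot\omega_G$ is the product of $\pi^*dv$ and $\omega_{G_w}$ up to a factor in $F^\times$, because both transform by $\det\rho$ under left translations. So $|\det\rho(g)|\,dg$ decomposes into $\mu$ and the left Tamagawa measure of $G_w(\A)$. The inner integral is
\[
\int_{G_w(\A)/G_w(F)}\vartheta(\Log gh)\,dh=\Tam(G_w)\int_{\aaa_{G_w}}\vartheta(\Log g+a)\,da\le\Tam(G_w).
\]
The inequality holds because $\aaa_{G_w}\to\kkk$ is an isomorphism that maps the first lattice into the second. Thus $Z_\xi$ is at most
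\[
\sum_{w\in G(F)\bs Y(F)}\Tam(G_w)\int_{G(\A)w}(\phi\,|f|^\lambda)\circ\pi\ d\mu.
\]
Suppose that a $G(\A)$-orbit contains exactly $k\ge1$ rational orbits. For each rational point $w$ in it, these orbits inject into $\ker^1(G_w)$. Hence $\Tam(G_w)\ll1/k$ by \eqref{eq: sansuc}, and the lemma follows.
\end{proof}

\subsection{}
Put $Z_{\xi,p}=\int_{Y(F_p)}(\phi_p|f|_p^\lambda)\circ\pi\,d\mu_p$, and let $q$ be the norm of a finite prime $p$.

\begin{lemma}\label{lem: local}
There is a finite set $S$ of places, independent of $\xi$, such that $Z_{\xi,p}\ll1$ for $p\in S$, while for $p\notin S$
\[
Z_{\xi,p}=\begin{cases}1+O(q^{-2})+O(q^{-1-\sigma})&\text{if $\xi$ is unramified at $p$},\\
O(q^{-1-\sigma})&\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
The factors $L_p(1,G)/L_p(1,R)$ and the degree of $\pi$ are bounded. So the part of $Z_{\xi,p}$ above a subset of $V(F_p)$ is $\ll$ the integral of $\phi_p|f|_p^\lambda$ over that subset. This gives the bound at any fixed place.

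The complement of $X$ in $X'=\{f\ne0\}$ has codimension at least two. By purity \cite[Exp.~X, Corollaire 3.3]{SGA}, $\tilde X$ extends to a finite \'etale covering of $X'$. Choose $S$, containing the archimedean places, so large that $\phi_p=\one_{V(\OO_p)}$ for $p\notin S$, that this covering spreads out to a finite \'etale covering over the $S$-integers, and that $G$, $H$, $\rho$, the $f_i$ and the torsor $\tilde X\to X$ spread out as well. We also require that the models of $G$ and $H^\circ$ are extensions of reductive group schemes by smooth unipotent ones, all with connected fibres.

Let $p\notin S$. The $u\in V(\OO_p)$ with $|f(u)|_p<1$ form a set of measure $O(q^{-1})$, on which $|f|_p^\lambda\le q^{-\sigma}$. They contribute $O(q^{-1-\sigma})$. At all other integral points the fibre of $\tilde X$ is unramified. If $\xi$ is ramified at $p$, these points are not in $\pi(Y(F_p))$, and we are done.

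Let $\xi$ be unramified at $p$. The $u$ that reduce into $X'\setminus X$ contribute $O(q^{-2})$. By twisting we get a model of $Y$ over $\OO_p$ which is finite \'etale over $X$, and the remaining $u$ contribute
\[
\frac{L_p(1,G)}{L_p(1,R)}\,q^{-\dim V}\,|Y(\Fq)|.
\]
By Lang's theorem $Y(\Fq)$ is a single non-empty $G(\Fq)$-orbit. Lift one of its points to $Y(\OO_p)$ and let $R'$ be the stabilizer. It is an \'etale form of $H^\circ$ over $\OO_p$, and its two fibres have the same module of characters as $R_{F_p}$. The formula for the order of a connected group over a finite field gives
\[
|R'(\Fq)|=q^{\dim R}L_p(1,R)^{-1}\bigl(1+O(q^{-2})\bigr),
\]
with a constant depending only on the dimension. The same holds for $G$. As $|Y(\Fq)|=|G(\Fq)|/|R'(\Fq)|$, the last contribution is $1+O(q^{-2})$.
\end{proof}

The representation $\bar X^*(R)\otimes\Q$ of $\Gal(K_\xi/F)$ is rational, and it is the restriction of $L$ to a subgroup of $\Pi$. By Artin's induction theorem, $L^*(R)$ is a product of bounded rational powers of the residues of the Dedekind zeta functions of the subfields of $K_\xi$. By \eqref{eq: disc} and the Brauer--Siegel theorem, $L^*(R)\ll_\epsilon\cond(\xi)^\epsilon$. Lemmas \ref{lem: orbits} and \ref{lem: local} now give
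\[
Z_\xi\ll L^*(R)\prod_pZ_{\xi,p}\ll_\epsilon\cond(\xi)^{-1-\sigma+2\epsilon}.
\]
Since $\sigma>\kappa(\Gamma)$, the sum over $\xi$ converges for small $\epsilon$. This proves Theorem \ref{thm: general}.

\section{An example related to class groups}\label{sec: class}

We conclude with the proof of Theorem \ref{thm: class}. The space below and its relation to torsion in class groups are due to Landesman \cite{Landesman}.

Let $F=\Q$, and let $\mathcal B_k$ be the space of binary forms of degree $k$. The group $G=(\GL_2\times\GL_1)\ltimes\mathcal B_{n-2}$ acts on $V=\mathcal B_2\oplus\mathcal B_n$ by
\[
(g,t)\cdot(q,p)=(gq,t\,gp),\qquad h\cdot(q,p)=(q,p+hq),
\]
where $g$ acts by substitution. The fundamental invariants are $f_1=\disc q$ and $f_2=\Res(q,p)$, with characters $\chi_1=(\det g)^2$ and $\chi_2=t^2(\det g)^{2n}$. Indeed, every pair with $f_1f_2\ne0$ is equivalent over $\bar\Q$ to $(z_1z_2,z_1^n+z_2^n)$. The stabilizer of this pair is $H=\Gamma=\mu_{2n}\rtimes\Z/2\Z$. In particular $\kkk=0$, and all elements are non-isotropic. Theorem \ref{thm: general} gives $\sigma_0\le\kappa(\Gamma)$. It remains to show that $\kappa(\Gamma)\le\gamma_n\le\sigma_0$.

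\subsection{}
Let $\xi\in H^1(\Q,\Gamma)$ be ramified exactly at the set of primes $T$. Its image in $H^1(\Q,\Z/2\Z)$ defines a field $K$ of degree at most two, unramified outside $T$. The restriction of a cocycle to $\Gal(\bar\Q/K)$ gives a class in $H^1(K,\mu_{2n})=K^\times/(K^\times)^{2n}$, which determines $\xi$ up to boundedly many choices. The valuations of this class are divisible by $2n$ away from $T$ and $2n$. For given $K$ and $T$, the number of such classes is at most $C^{1+|T|}h_{2n}(K)$ for a constant $C$. By genus theory $h_{2n}(K)\le2^{|T|}h_n(K)$. Summing over the sets $T$ that contain the prime divisors of $d_K$, we get
\[
\sum_\xi\cond(\xi)^{-1-\sigma}\ll_{\sigma,\epsilon}\sum_{[K:\Q]\le2}h_n(K)\,|d_K|^{-1-\sigma+\epsilon}
\]
for $\sigma,\epsilon>0$. Hence $\kappa(\Gamma)\le\gamma_n$.

\subsection{}
The determinant of $g\in\GL_2$ on $\mathcal B_k$ is $(\det g)^{k(k+1)/2}$. It follows that $\det\rho=\chi_1\chi_2\det\Ad$. So in \eqref{eq: unfold} we have $|\det\rho(g)|\,dg=|\chi_1\chi_2(g)|\,d'g$ with a right Haar measure $d'g$. Let $\phi$ be the product of a Gaussian $\phi_\infty$ and the characteristic function of $V(\hat\Z)$. Restrict the integral to $G(\R)G(\hat\Z)/G(\Z)$ and unfold. Since the stabilizers have order at most $4n$,
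\[
Z(\phi,\lambda)\gg\sum_{v\in G(\Z)\bs(V(\Z)\cap X)}\frac{c(v)}{|f_1(v)|^{1+s_1}|f_2(v)|^{1+s_2}},
\]
where
\[
c(v)=\int_{G(\R)}\phi_\infty(gv)\,|f_1(gv)|^{1+s_1}|f_2(gv)|^{1+s_2}\,d'g.
\]
The quantity $c(v)$ is positive and depends only on the $G(\R)$-orbit of $v$. It is therefore bounded below.

We now use the construction of \cite[\S2]{Landesman}. Let $I=\Z\alpha+\Z\beta$ be an ideal of a quadratic field $K$ such that $I^n$ is principal. The form $q=N(\beta z_1-\alpha z_2)/N(I)$ is integral, of discriminant $d_K$. The monomials $\alpha^j\beta^{n-j}$ span $I^n$ over $\Z$, so a generator of $I^n$ can be written as $p(\alpha,\beta)$ with $p\in\mathcal B_n(\Z)$. Then
\[
|\Res(q,p)|=N(I)^{-n}\,|N(p(\alpha,\beta))|=1.
\]
The $G(\Z)$-orbit of $(q,p)$ determines $q$ up to $\GL_2(\Z)$, and hence the class of $I$ up to inversion. We conclude that
\[
Z(\phi,\lambda)\gg\sum_Kh_n(K)\,|d_K|^{-1-s_1}
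\]
for all real $s_1,s_2$. Thus $\gamma_n\le\sigma_0$, and Theorem \ref{thm: class} follows.

\end{document}
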